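\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hb}{\bar{\mathbf{h}}}
\newcommand{\yb}{\bar{\mathbf{y}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Massive MIMO with Correlated Rician Fading:\\ A Short Proof of the Spectral Efficiency Expressions}
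\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the closed-form spectral efficiency (SE) that \"Ozdogan, Bj\"ornson, and Larsson obtained for multi-cell Massive MIMO (multiple-input multiple-output) with spatially correlated Rician fading and maximum ratio (MR) processing. We give a short, self-contained proof in which only first- and second-order moments are evaluated. The difference between two independent realizations of an effective channel is written as a sum of two uncorrelated inner products, each having independent factors. This yields its variance without a Gaussian fourth-moment formula, without the independence of estimate and estimation error, and without a separate case for pilot-sharing users. The uplink (UL) and downlink (DL) expressions for the minimum mean squared error (MMSE), element-wise MMSE (EW-MMSE), and least-square (LS) estimators follow by substitution. One superfluous term in the original LS expression is removed.
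\end{abstract}

\begin{IEEEkeywords}
Massive MIMO, correlated Rician fading, pilot contamination, spectral efficiency, Gaussian decoupling.
\end{IEEEkeywords}

\section{Introduction}

In Massive MIMO, a base station (BS) with many antennas serves several user equipments (UEs) at once, using channel estimates obtained from UL pilots \cite{book}. The standard achievable SE depends on the mean and the second moment of each effective channel, that is, the inner product of a combining vector and a channel vector. The second moment is the hard part. It has degree four in the Gaussian variables, and the two vectors are dependent whenever the channel contributes to the pilot signal from which the combiner is formed.

For spatially correlated Rician fading with MR processing, these moments were computed in \cite{OBL}. The main result, \cite[Th.~1]{OBL}, is the exact UL signal-to-interference-plus-noise ratio (SINR) with MMSE estimation, and \cite[Ths.~2--6]{OBL} give its counterparts for two other estimators and for the DL. The same method was extended to multi-antenna UEs in \cite{Dovelos}. Quartic Gaussian moments were used in \cite{Sadraei} to approximate a different SE expression. Combiners that are arbitrary linear transformations of a channel estimate were analyzed for Rayleigh fading in \cite{Neumann} and for cell-free networks with Rician fading in \cite{Wang}.

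\subsection{Main Contributions}

The proof of \cite[Th.~1]{OBL} has three sources of length. First, the channel is split into an estimate and an independent error. This is specific to MMSE estimation, so the other estimators need their own proofs. Second, UEs that share the pilot and UEs that do not are handled by different lemmas, each expanding the squared magnitude of a four-term sum. Third, the pilot-sharing case needs a whitening step and the fourth-moment formula for Gaussian quadratic forms. The calculation can be shortened by quoting the Gaussian moment theorem \cite{Isserlis,Reed,Janssen}, but that theorem then carries the difficulty. This paper avoids all of these steps:

\begin{itemize}
\item We compute the variance of the inner product of two arbitrarily correlated complex Gaussian vectors from one algebraic identity and two symmetries (Lemma~\ref{lem:var}).

\item We deduce \cite[Th.~1]{OBL} exactly as stated there, for any number of antennas, any means, and any covariance matrices, including singular ones. The complete proof is Appendices~\ref{app:var}--\ref{app:mmse}.

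\item We obtain \cite[Ths.~2--6]{OBL} from the same computation and correct one term in the LS case.
\end{itemize}

The variance formula itself is known: it follows from \cite{Reed,Janssen} and is essentially \cite[Lemma~5]{OBL}. Passing to the sum and difference of two independent copies is a classical way to decouple Gaussian quadratic forms; see, e.g., \cite{Arcones}. Treating all linear combiners together follows \cite{Neumann}. Our contribution is to combine this decoupling with circular symmetry so that it gives the exact SINR under Rician fading. The asymptotic and numerical studies of \cite{OBL} are not revisited.

\section{Channel and System Model}

We use the model of \cite{OBL}. There are $L$ cells, and BS $j$ has $M_j$ antennas and serves $K_j$ single-antenna UEs. A coherence block has $\tau_c=\tau_p+\tau_u+\tau_d$ samples, used for pilots, UL data, and DL data, respectively. To shorten the notation, UE $k$ in cell $j$ is denoted by $u=(j,k)$ and a generic UE by $q=(l,i)$. Sums over $q$ include all UEs in the network unless otherwise indicated.

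The channel from UE $q$ to BS $j$ is
\begin{equation}
\bh^j_q\sim\CN(\hb^j_q,\bR^j_q),
\end{equation}
where $\hb^j_q$ is the line-of-sight (LoS) component and $\bR^j_q$ is positive semi-definite. This notation means that $\bh^j_q-\hb^j_q$ is circularly symmetric complex Gaussian with covariance matrix $\bR^j_q$. All channels and noise vectors are mutually independent. UE $q$ has UL power $p_q>0$ and is allocated DL power $\rho_q$. The noise variances are $\sigma^2_{\mathrm{ul}},\sigma^2_{\mathrm{dl}}>0$. We omit the superscript $j$ when all channels are those of the BS that serves UE $u$. For a complex random variable $X$, we write $\V\{X\}=\E\{|X|^2\}-|\E\{X\}|^2$.

\section{Channel Estimation}

Any two pilots are either equal or orthogonal, and each has squared norm $\tau_p$. Let $\cP_u$ be the set of UEs that use the pilot of UE $u$, including $u$. Set $\delta_{uq}=1$ if $q\in\cP_u$ and $\delta_{uq}=0$ otherwise. After correlating with this pilot, BS $j$ has the observation
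\begin{equation}\label{eq:pilot}
\by_u=\sum_{q\in\cP_u}\sqrt{p_q}\,\tau_p\bh_q+\mathbf{n}_u,\qquad
\mathbf{n}_u\sim\CN(\mathbf{0},\tau_p\sigma^2_{\mathrm{ul}}\bI).
\end{equation}
Its mean is $\yb_u=\sum_{q\in\cP_u}\sqrt{p_q}\tau_p\hb_q$ and its covariance matrix is $\tau_p\bPsi_u^{-1}$, where
\begin{equation}
\bPsi_u=\Big(\sum_{q\in\cP_u}p_q\tau_p\bR_q+\sigma^2_{\mathrm{ul}}\bI\Big)^{-1}.
\end{equation}
Let $\bD_q$ and $\bLam_u^{-1}$ be the diagonal parts of $\bR_q$ and $\bPsi_u^{-1}$, respectively. The three estimates of $\bh_u$ in \cite{OBL} all have the form
\begin{equation}\label{eq:affine}
\bv_u=\ba_u+\bA_u(\by_u-\yb_u),
\end{equation}
with deterministic $\ba_u$ and $\bA_u$ given by
\begin{align}
\text{MMSE:}&& \ba_u&=\hb_u, & \bA_u&=\sqrt{p_u}\,\bR_u\bPsi_u,\label{eq:mmse}\\
\text{EW-MMSE:}&& \ba_u&=\hb_u, & \bA_u&=\sqrt{p_u}\,\bD_u\bLam_u,\label{eq:ew}\\
\text{LS:}&& \ba_u&=\yb_u/(\sqrt{p_u}\,\tau_p), & \bA_u&=\bI/(\sqrt{p_u}\,\tau_p).\label{eq:ls}
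\end{align}
These formulas serve as definitions; no optimality property is needed. The SE depends on an estimate only through
\begin{equation}
g_u=\E\{\|\bv_u\|^2\},\qquad \mu_{uq}=\E\{\bv_u^H\bh_q\},\qquad \chi_{uq}=\E\{|\bv_u^H\bh_q|^2\},
\end{equation}
which the following lemma provides.

\begin{lemma}\label{lem:affine}
For any estimate of the form \eqref{eq:affine}, let
\begin{equation}\label{eq:St}
\bS_u=\tau_p\bA_u\bPsi_u^{-1}\bA_u^H,\qquad
t_{uq}=\delta_{uq}\sqrt{p_q}\,\tau_p\tr(\bR_q\bA_u^H).
\end{equation}
Then, for every UE $q$,
\begin{align}
g_u&=\tr(\bS_u)+\|\ba_u\|^2,\label{eq:g}\\
\mu_{uq}&=\ba_u^H\hb_q+t_{uq},\label{eq:mu}\\
\chi_{uq}&=\tr(\bR_q\bS_u)+\hb_q^H\bS_u\hb_q+\ba_u^H\bR_q\ba_u+|\mu_{uq}|^2.\label{eq:chi}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:affine}.
\end{IEEEproof}

Note that $\delta_{uq}$ enters only through the mean $\mu_{uq}$. The variance of the effective channel has the same form whether or not UE $q$ shares the pilot, which is why no case distinction is needed. The mean only estimator of \cite{OBL} is also covered, by taking $\ba_u=\hb_u$ and $\bA_u=\mathbf{0}$.

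\section{Uplink Spectral Efficiency with MR Combining}

With MR combining, BS $j$ uses the estimate $\bv_u$ as the combining vector for UE $u$. We assume $g_u>0$, since otherwise the combiner is zero and the SINR is undefined. By \cite[Th.~4.4]{book}, the SE $\frac{\tau_u}{\tau_c}\log_2(1+\gamma_u^{\mathrm{ul}})$ is achievable, where
\begin{equation}\label{eq:ul}
\gamma_u^{\mathrm{ul}}=\frac{p_u|\mu_{uu}|^2}{\sum_q p_q\chi_{uq}-p_u|\mu_{uu}|^2+\sigma^2_{\mathrm{ul}}\,g_u}.
\end{equation}
As in \cite{OBL}, the task is to evaluate \eqref{eq:ul} in closed form.

\subsection{Uplink Spectral Efficiency with MMSE Estimator}

The main result, \cite[Th.~1]{OBL}, reads as follows in our notation.

\begin{theorem}\label{th:mmse}
With the MMSE estimator \eqref{eq:mmse},
\begin{align}
\mu_{uu}=g_u&=p_u\tau_p\tr(\bR_u\bPsi_u\bR_u)+\|\hb_u\|^2,\label{eq:mmse-g}\\
\chi_{uq}&=g_u\,(\xi_{uq}+\delta_{uq}\Gamma_{uq}),\label{eq:mmse-chi}
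\end{align}
where the non-coherent and coherent interference terms are defined by
\begin{align}
g_u\xi_{uq}&=p_u\tau_p\tr(\bR_q\bR_u\bPsi_u\bR_u)+p_u\tau_p\hb_q^H\bR_u\bPsi_u\bR_u\hb_q
+\hb_u^H\bR_q\hb_u+|\hb_u^H\hb_q|^2,\label{eq:xi}\\
g_u\Gamma_{uq}&=p_up_q\tau_p^2\,|\tr(\bR_q\bPsi_u\bR_u)|^2
+2\sqrt{p_up_q}\,\tau_p\,\mathrm{Re}\{\tr(\bR_q\bPsi_u\bR_u)\,\hb_q^H\hb_u\}.\label{eq:Gamma}
\end{align}
With $\nu_u=\|\hb_u\|^4/g_u$, the SINR in \eqref{eq:ul} is
\begin{equation}\label{eq:mmse-sinr}
\gamma_u^{\mathrm{ul,mmse}}=\frac{p_u^2\tau_p\tr(\bR_u\bPsi_u\bR_u)+p_u\|\hb_u\|^2}
{\displaystyle\sum_q p_q\xi_{uq}+\sum_{q\in\cP_u\setminus\{u\}}p_q\Gamma_{uq}-p_u\nu_u+\sigma^2_{\mathrm{ul}}}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:mmse}.
\end{IEEEproof}

Lemma~\ref{lem:affine} explains each term. The quantity $g_u\xi_{uq}$ is the variance of the effective channel plus the squared magnitude of the LoS inner product. Pilot sharing adds $t_{uq}$ to the mean, and $g_u\Gamma_{uq}$ is the resulting change in its squared magnitude. Finally, $\nu_u$ removes from $\xi_{uu}$ the LoS term that belongs to the desired signal.

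\subsection{Uplink Spectral Efficiency with EW-MMSE Estimator}

The next theorem is \cite[Th.~2]{OBL}.

\begin{theorem}\label{th:ew}
With the EW-MMSE estimator \eqref{eq:ew}, let $\bSig_u=p_u\tau_p\bD_u\bLam_u\bPsi_u^{-1}\bLam_u\bD_u$. The SINR is \eqref{eq:ul} with
\begin{align}
\mu_{uu}&=p_u\tau_p\tr(\bD_u\bLam_u\bD_u)+\|\hb_u\|^2,\qquad g_u=\tr(\bSig_u)+\|\hb_u\|^2,\\
\chi_{uq}&=\tr(\bR_q\bSig_u)+\hb_q^H\bSig_u\hb_q+\hb_u^H\bR_q\hb_u
+\big|\hb_u^H\hb_q+\delta_{uq}\sqrt{p_up_q}\,\tau_p\tr(\bD_q\bLam_u\bD_u)\big|^2.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rest}.
\end{IEEEproof}

\subsection{Uplink Spectral Efficiency with LS Estimator}

The next theorem is \cite[Th.~3]{OBL}, with the correction described below it.

\begin{theorem}\label{th:ls}
With the LS estimator \eqref{eq:ls}, the SINR is \eqref{eq:ul} with
\begin{align}
\mu_{uu}&=\tr(\bR_u)+\sum_{q\in\cP_u}\sqrt{\frac{p_q}{p_u}}\,\hb_q^H\hb_u,\qquad
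g_u=\frac{\tau_p\tr(\bPsi_u^{-1})+\|\yb_u\|^2}{p_u\tau_p^2},\\
p_u\tau_p^2\,\chi_{uq}&=\tau_p\tr(\bR_q\bPsi_u^{-1})+\tau_p\hb_q^H\bPsi_u^{-1}\hb_q+\yb_u^H\bR_q\yb_u
+\big|\yb_u^H\hb_q+\delta_{uq}\sqrt{p_q}\,\tau_p\tr(\bR_q)\big|^2.\label{eq:ls-chi}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rest}.
\end{IEEEproof}

For $q\notin\cP_u$, \eqref{eq:ls-chi} coincides with \cite[Eq.~(33)]{OBL}. For $q\in\cP_u$, put $c=\sqrt{p_q}\tau_p$, $\bar{\mathbf{x}}=\yb_u-c\hb_q$, and $\boldsymbol{\Omega}^{-1}=\bPsi_u^{-1}-p_q\tau_p\bR_q$. The identity
\begin{equation}
\tau_p\hb_q^H\bPsi_u^{-1}\hb_q+\yb_u^H\bR_q\yb_u
=\tau_p\hb_q^H\boldsymbol{\Omega}^{-1}\hb_q+\bar{\mathbf{x}}^H\bR_q\bar{\mathbf{x}}+2c\,\mathrm{Re}\{\yb_u^H\bR_q\hb_q\}
\end{equation}
shows that \cite[Eq.~(33)]{OBL}, as printed in the arXiv version, equals \eqref{eq:ls-chi} plus $2c\,\mathrm{Re}\{\bar{\mathbf{x}}^H\hb_q\}\|\hb_q\|^2$. This term is already contained in $|\yb_u^H\hb_q|^2$ and is thus counted twice. For a direct check, take one antenna and two pilot-sharing UEs whose channels are identically $1$, and let all powers, $\tau_p$, and $\sigma^2_{\mathrm{ul}}$ equal $1$. Then $\chi_{uq}=\E\{|2+n|^2\}=5$ with $n\sim\CN(0,1)$, in agreement with \eqref{eq:ls-chi}, while the printed expression gives $7$.

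\section{Downlink Spectral Efficiency with MR Precoding}

The precoding vector for UE $q=(l,i)$ is $\mathbf{w}_q=\bv_q/\sqrt{g_q}$, where $\bv_q$ is the estimate formed at BS $l$ and $g_q>0$. By \cite[Th.~4.6]{book}, UE $u=(j,k)$ can achieve the SE $\frac{\tau_d}{\tau_c}\log_2(1+\gamma_u^{\mathrm{dl}})$, where
\begin{equation}\label{eq:dl}
\gamma_u^{\mathrm{dl}}=\frac{\rho_u|\E\{\mathbf{w}_u^H\bh^j_u\}|^2}
{\sum_{q=(l,i)}\rho_q\E\{|\mathbf{w}_q^H\bh^l_u|^2\}-\rho_u|\E\{\mathbf{w}_u^H\bh^j_u\}|^2+\sigma^2_{\mathrm{dl}}}.
\end{equation}
Below, quantities with subscript $qu$ are those of the UL with the two UEs interchanged, and are therefore evaluated with the channels of BS $l$.

\begin{theorem}\label{th:dl}
For each of the three estimators,
\begin{equation}\label{eq:dl-general}
\gamma_u^{\mathrm{dl}}=\frac{\rho_u|\mu_{uu}|^2/g_u}{\sum_q\rho_q\chi_{qu}/g_q-\rho_u|\mu_{uu}|^2/g_u+\sigma^2_{\mathrm{dl}}},
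\end{equation}
with the moments given in Theorems~\ref{th:mmse}--\ref{th:ls}. For the MMSE estimator, this becomes
\begin{equation}\label{eq:dl-mmse}
\gamma_u^{\mathrm{dl,mmse}}=\frac{\rho_ug_u}
{\displaystyle\sum_q\rho_q\xi_{qu}+\sum_{q\in\cP_u\setminus\{u\}}\rho_q\Gamma_{qu}-\rho_u\nu_u+\sigma^2_{\mathrm{dl}}}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:rest}.
\end{IEEEproof}

These are \cite[Ths.~4--6]{OBL}, apart from evident misprints there and the LS correction above, which also applies to \cite[Eq.~(51)]{OBL}.

\section{Conclusion}

This paper rederived the closed-form UL and DL SEs of Massive MIMO with correlated Rician fading and MR processing. All of them rest on one fact: correlation between the combiner and the channel shifts the mean of their inner product and leaves its variance unchanged. Comparing two independent realizations proves this fact from second-order moments alone, and the choice of estimator then enters only by substitution.

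\appendices

\section{A Useful Result}\label{app:var}

\begin{lemma}\label{lem:var}
Let $\bv\sim\CN(\ba,\bS)$ and $\bh\sim\CN(\bb,\bR)$ have the same dimension, and let $(\bv-\ba,\bh-\bb)$ be jointly circularly symmetric Gaussian with any cross-covariance. Then
\begin{equation}
\V\{\bv^H\bh\}=\tr(\bR\bS)+\bb^H\bS\bb+\ba^H\bR\ba.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Take an independent copy $(\bv',\bh')$ of $(\bv,\bh)$ and set $\bv_\pm=(\bv\pm\bv')/\sqrt2$ and $\bh_\pm=(\bh\pm\bh')/\sqrt2$. Then
\begin{equation}\label{eq:key}
\bv^H\bh-(\bv')^H\bh'=\bv_+^H\bh_-+\bv_-^H\bh_+ .
\end{equation}
Viewed as real vectors, the pairs $(\bv_+,\bh_+)$ and $(\bv_-,\bh_-)$ are jointly Gaussian and uncorrelated, hence independent. Both have the covariance matrix of $(\bv,\bh)$. The first has mean $\sqrt2(\ba,\bb)$, while the second has zero mean and is circularly symmetric.

Multiplying $(\bv_-,\bh_-)$ by $\jmath=\sqrt{-1}$ therefore preserves the joint distribution of the two pairs. It changes the sign of $(\bv_+^H\bh_-)(\bv_-^H\bh_+)^*$, so this product has zero mean. Taking the mean squared magnitude of both sides of \eqref{eq:key} now gives
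\begin{align}
2\,\V\{\bv^H\bh\}&=\E\{|\bv_+^H\bh_-|^2\}+\E\{|\bv_-^H\bh_+|^2\}\nonumber\\
&=\tr\big((\bS+2\ba\ba^H)\bR\big)+\tr\big(\bS(\bR+2\bb\bb^H)\big),
\end{align}
because $\E\{|\mathbf{x}^H\mathbf{z}|^2\}=\tr(\E\{\mathbf{x}\mathbf{x}^H\}\E\{\mathbf{z}\mathbf{z}^H\})$ for independent $\mathbf{x}$ and $\mathbf{z}$. Dividing by two completes the proof.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:affine}}\label{app:affine}

By \eqref{eq:pilot} and \eqref{eq:affine}, the pair $(\bv_u-\ba_u,\bh_q-\hb_q)$ is a complex-linear function of the independent centered channels and noise, so it is jointly circularly symmetric Gaussian. The same equations show that $\bv_u$ has covariance matrix $\bS_u$ and that
\begin{equation}
\E\{(\bh_q-\hb_q)(\bv_u-\ba_u)^H\}=\delta_{uq}\sqrt{p_q}\,\tau_p\bR_q\bA_u^H .
\end{equation}
Taking traces gives \eqref{eq:g} and \eqref{eq:mu}. Since $\chi_{uq}=\V\{\bv_u^H\bh_q\}+|\mu_{uq}|^2$, Lemma~\ref{lem:var} gives \eqref{eq:chi}.

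\section{Proof of Theorem~\ref{th:mmse}}\label{app:mmse}

Inserting \eqref{eq:mmse} into \eqref{eq:St} gives
\begin{equation}
\bS_u=p_u\tau_p\bR_u\bPsi_u\bR_u,\qquad
t_{uq}=\delta_{uq}\sqrt{p_up_q}\,\tau_p\tr(\bR_q\bPsi_u\bR_u).
\end{equation}
In particular, $t_{uu}=\tr(\bS_u)$, so \eqref{eq:g} and \eqref{eq:mu} yield \eqref{eq:mmse-g}. Moreover,
\begin{equation}\label{eq:square}
|\mu_{uq}|^2=|\hb_u^H\hb_q+t_{uq}|^2=|\hb_u^H\hb_q|^2+\delta_{uq}\,g_u\Gamma_{uq},
\end{equation}
which turns \eqref{eq:chi} into \eqref{eq:mmse-chi}. For $q=u$, \eqref{eq:square} reads $g_u^2=\|\hb_u\|^4+g_u\Gamma_{uu}$, that is, $\Gamma_{uu}-g_u=-\nu_u$. Dividing the numerator and denominator of \eqref{eq:ul} by $g_u$ and using this relation gives \eqref{eq:mmse-sinr}.

\section{Proof of Theorems~\ref{th:ew}--\ref{th:dl}}\label{app:rest}

For the EW-MMSE estimator, \eqref{eq:St} gives $\bS_u=\bSig_u$ and $t_{uq}=\delta_{uq}\sqrt{p_up_q}\,\tau_p\tr(\bR_q\bLam_u\bD_u)$. Since $\bLam_u\bD_u$ is diagonal, $\bR_q$ can be replaced by $\bD_q$ in this trace. For the LS estimator, \eqref{eq:St} gives $\bS_u=\bPsi_u^{-1}/(p_u\tau_p)$ and $t_{uq}=\delta_{uq}\sqrt{p_q/p_u}\,\tr(\bR_q)$. Inserting these values into Lemma~\ref{lem:affine} proves Theorems~\ref{th:ew} and \ref{th:ls}.

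In the DL, $\E\{\mathbf{w}_u^H\bh^j_u\}=\mu_{uu}/\sqrt{g_u}$ and $\E\{|\mathbf{w}_q^H\bh^l_u|^2\}=\chi_{qu}/g_q$ by definition, so \eqref{eq:dl} equals \eqref{eq:dl-general}. Finally, \eqref{eq:dl-mmse} follows from \eqref{eq:mmse-g} and \eqref{eq:mmse-chi}, using $\delta_{qu}=\delta_{uq}$ and $\Gamma_{uu}-g_u=-\nu_u$.

\end{document}
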